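\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\CE{{\cal C}_E}
\def\CM{{\cal C}_M}
\def\zp{\vec{z}_\perp}
\def\st{\sigma_{\rm tot}}
\def\bst{\bar\sigma_{\rm tot}}
\newcommand{\av}[1]{\left\langle\!\left\langle #1 \right\rangle\!\right\rangle}

\begin{document}
\title{Total cross sections from Euclidean Wilson loops\\
without Regge assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the high--energy behaviour of total cross sections from the Euclidean
correlator of two Wilson loops with no hypothesis on complex angular momenta.
We assume reflection positivity, infrared finiteness, the
Euclidean--Minkowskian duality with unitarity, and a mass gap. We prove that the
correlator stays bounded at large complex rapidity, and that an explicit
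sequence built from its derivatives at the Euclidean angle $\pi/2$ reconstructs
the energy--averaged total cross section. This gives a necessary and sufficient
Euclidean condition for a rise like $s^\epsilon\log^k s$. It also gives the
bound $(4\pi/\mu^2)\log^2 s$, where $\mu$ is the Euclidean decay rate of the
exchanges with spin two or more. In the pure--gauge theory the $2^{++}$ glueball
thus replaces the maximum over all spins found in earlier work. For a black
disk, the earlier estimate $B\ge0.42$~mb for the coefficient of $\log^2s$ turns
into the upper bound $B\le0.42$~mb.
\end{abstract}

\section{Wilson--loop correlators and total cross sections}

\noindent
In the approach of Refs. \cite{DFK,book}, the soft high--energy scattering of
two mesons of mass $m$ is reduced to that of two colour dipoles. The quark and
the antiquark of dipole $i=1,2$ sit at transverse positions
$(1-f_i)\vec R_{i\perp}$ and $-f_i\vec R_{i\perp}$ relative to its centre, $f_i$
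being the momentum fraction of the quark. The two centres are separated by
$\zp$, and we write $b=|\zp|$. In Euclidean space each dipole sweeps out a
rectangular Wilson loop ${\cal W}_i$ of length $2T$, and the two loops cross at
an angle $\theta\in(0,\pi)$ in the longitudinal plane. The basic quantity is
\be
S(\theta)\equiv 1+\CE(\theta,\zp;1,2)\equiv\lim_{T\to\infty}
\frac{\langle{\cal W}_1{\cal W}_2\rangle}
{\langle{\cal W}_1\rangle\langle{\cal W}_2\rangle}.
\label{S}
\ee
The {\it Euclidean--Minkowskian duality} \cite{M05,GM09} identifies the
Minkowskian correlator $\CM(\chi,\zp;1,2)$, at $s=2m^2(1+\cosh\chi)$, with the
continuation of $\CE$ to $\theta=-i\chi$. Let $\av{\ldots}$ be the average over
the dipole variables with the normalized squared wave functions. The elastic
amplitude, at $t=-|\vec q_\perp|^2$, and the cross sections are
\begin{gather}
{\cal M}(s,t)=-2is\int d^2\zp\,e^{i\vec q_\perp\cdot\zp}\av{\CM},\\
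\st=-2\int d^2\zp\,\re\av{\CM},\qquad
\sigma_{\rm inel}=\int d^2\zp\left(1-\left|1+\av{\CM}\right|^2\right).
\label{sigma}
\end{gather}
As usual, the average is taken to be invariant under the replacement of dipole
$2$ by the antidipole $\bar2=(-\vec R_{2\perp},1-f_2)$. The correlators of the
two are related by {\it crossing} \cite{crossing}:
\be
\CE(\pi-\theta,\zp;1,2)=\CE(\theta,\zp;1,\bar2).
\label{cross}
\ee
Since general principles do not exclude narrow peaks in the energy (see, e.g.,
Ref. \cite{CGG}), we state our results for cross sections averaged over about
one unit of $\log s$:
\be
\bar\sigma(\chi)\equiv\int_\chi^\infty d\chi'\,e^{\chi-\chi'}\sigma(\chi').
\label{bar}
\ee

Meggiolaro \cite{M07} obtained a {\it pomeron}--like law $\st\sim s^{\epsilon}$
by applying a Sommerfeld--Watson transform to the Euclidean correlator. He
assumed that its partial waves have only simple poles in the complex $l$--plane
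and fall off suitably at large $l$. He also pointed out that the outcome
conflicts with the Froissart--\L ukaszuk--Martin (FLM) bound \cite{FLM}, and
left open how such assumptions could be brought under control. Giordano and
Meggiolaro later located the analyticity domain of $\CE$ by a
functional--integral argument \cite{GM09}, which does not limit the growth of
$\CE$ inside that domain. The strongest general result that we know of in this
approach is that of Ref. \cite{GM14}. There a complete set of states is inserted
between the loops, and it is assumed that the sum can be continued to large
$\chi$ term by term. The interaction radius is then $v\log s$, with
\be
v=\max_a\frac{J_a-1}{m_a},\qquad \st\lesssim4\pi v^2\log^2 s ,
\label{GM}
\ee
where $a$ runs over the stable particles, of spin $J_a$ and mass $m_a$.

Here we use neither assumptions on the $l$--plane nor term--by--term
continuation, and we do not assume polynomial boundedness. Our main results are
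the Euclidean formula (\ref{inversion}) for the total cross section, the
equivalence (\ref{iff}) and the bounds (\ref{froissart}).

To state the hypotheses we cut each loop in half. Let $U_i(\phi)$ be the
parallel transporter which starts from the origin of the longitudinal plane at
the transverse position of quark $i$, runs a distance $T$ along the ray of polar
angle $\phi$, crosses to the position of the antiquark and comes back. Then
\be
w_i(\phi,\phi')\equiv\frac1{N_c}\Tr\left[U_i(\phi)U_i(\phi')^\dagger\right]
=w_i(\phi',\phi)^*
\ee
is a Wilson loop bent at the origin. For any $\alpha$ we may take
${\cal W}_1=w_1(\alpha,\alpha-\pi)$ and
${\cal W}_2=w_2(\alpha+\theta,\alpha+\theta-\pi)$. We assume the following.

{\bf (A)} {\it Reflection positivity.} The theory is regularized in the
transverse directions only, for example by a transverse lattice \cite{BP}. The
average $\langle\ldots\rangle$ is a probability measure, invariant under
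rotations and reflections of the longitudinal plane. The $U_i(\phi)$ are bounded
random matrices, continuous in probability in $\phi$. (The closing link may be
smeared along the ray and made unitary for this purpose.) If $\Theta$ is the
reflection $\phi\to-\phi$ combined with complex conjugation, then
$\langle(\Theta F)F\rangle\ge0$ for all bounded functionals $F$ of the
$U_i(\phi)$ with $0\le\phi\le\pi$.

{\bf (B)} {\it Infrared finiteness.} The limit (\ref{S}) exists for
$0<\theta<\pi$. For these real angles, uniformly in large $T$,
\be
N_i(\theta)\equiv
\frac{\left\langle w_i\!\left(\frac\theta2,\pi-\frac\theta2\right)
w_i\!\left(\frac\theta2-\pi,-\frac\theta2\right)\right\rangle}
{\langle{\cal W}_i\rangle^2}\le e^{\Lambda_0/\sin\theta}.
\label{N}
\ee
The constant $\Lambda_0$ may depend in any way on the dipoles and on the cutoff.
Physically, the self--energies of the four rays cancel in the ratio, and
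neighbouring rays interact over a length of order $1/\sin\theta$.

{\bf (C)} {\it Duality and unitarity.} The continuation of $S$ to
$0<\re\theta<\pi$, whose existence is proved below, is continuous up to
$\theta=-i\chi$, $\chi>0$. There it equals $1+\CM$, and $|1+\CM|\le1$ for every
pair of dipoles, as in Ref. \cite{GM14}.

{\bf (D)} {\it Mass gap.} There are $\mu>0$ and $x_0\in(0,\frac12]$ such that,
for real $\theta$ and $b\ge b_0$,
\begin{align}
|S(\theta)|&\le e^{\Lambda/\sin\theta}
&&\text{for }0<\theta<\pi,\label{D1}\\
\left|\sin\theta\;\CE(\theta)-a_0-a_1\cos\theta\right|&\le e^{\Lambda-\mu b}
&&\text{for }|\cos\theta|\le x_0 .\label{D2}
\end{align}
Here $a_0$ and $a_1$ are real and independent of $\theta$, but otherwise
arbitrary. The constants $\Lambda\ge1$ and $b_0\le\Lambda/\mu$ may depend on the
dipoles, with $\av{\Lambda^2}<\infty$, but not on $\zp$ or on the cutoff. The
correlator $S(\theta)$ converges at real $\theta$ when the cutoff is removed.

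The restriction $b\ge b_0$ serves only to leave out overlapping loops. The value
of $\mu$ can be read off from the sum over states at {\it real} angles near
$\pi/2$ \cite{GM14}. A single exchanged particle has no momentum in the
longitudinal plane. Its contribution to $\sin\theta\,\CE$ therefore depends on
$\theta$ only through $\cos\lambda\theta$, with $|\lambda|\le J_a$, so that
spins $0$ and $1$ are absorbed in $a_0$ and $a_1$. One thus expects (\ref{D2})
for every $\mu<m_2$, where $m_2$ is the smaller of the lowest mass with
$J_a\ge2$ and the lowest multiparticle threshold. All our proofs are in terms of
$\mu$. The identification with $m_2$ is used only when we compare with the
spectrum.

\section{How the growth of the correlator can be controlled}

\noindent
We treat the polar angle $\phi$ as a periodic Euclidean time. The four half
loops alternate around the circle, so that $\langle{\cal W}_1{\cal W}_2\rangle$
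becomes a thermal correlator which is out of time order. This point of view, and
the use of the Schwarz inequality on such correlators, come from work on local
operators \cite{MSS,HKT,CH}. Related positivity bounds for a single cusped line
are given in Ref. \cite{CGT}.

By (A), the functionals $F$ of the upper half circle define vectors $[F]$ in a
Hilbert space, with scalar product $([F'],[F])=\langle(\Theta F')F\rangle$. We
use two known theorems. The first \cite{KL} applies to any process on a circle
of length $2\pi$ which is stationary, reflection symmetric, continuous in
probability and reflection positive. It states that $[1]$ is a thermal (KMS)
state at inverse temperature $2\pi$ for a self--adjoint generator $K$, and that
\be
[F(\phi)G(\phi')]=e^{-\phi K}\hat F\,e^{-(\phi'-\phi)K}\hat G\,[1],
\qquad 0\le\phi\le\phi'\le\pi .
\label{KL}
\ee
Here $F$ and $G$ are bounded functions of the process at a single angle, and
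$\hat F,\hat G$ are bounded operators of the thermal system. The second theorem
\cite{Araki} states that a vector of the form (\ref{KL}) is analytic for
$0<\re\phi<\re\phi'<\pi$. Note that a common imaginary shift of $\phi$ and
$\phi'$ acts on it by a unitary operator.

We apply this, for either ordering of the arguments, to
\be
\Psi(\alpha,\beta)\equiv\frac1{N_c}[U_1(\alpha)\otimes U_2(\beta)],\qquad
\Phi_i(\phi,\phi')\equiv[w_i(\phi,\phi')].
\ee
The $N_c^4$ colour components of $\Psi$ are summed over in scalar products, so
that at real angles
\be
\big(\Psi(\alpha',\beta'),\Psi(\alpha,\beta)\big)
=\langle w_1(\alpha,-\alpha')\,w_2(\beta,-\beta')\rangle .
\label{gram}
\ee
In particular,
\be
\langle{\cal W}_1{\cal W}_2\rangle=
\big(\Psi(\pi-\alpha,\pi-\alpha-\theta^*),\Psi(\alpha,\alpha+\theta)\big).
\label{WW}
\ee
The right--hand side is analytic for $0<\re\theta<\pi-\alpha$. It does not
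depend on $\alpha$ at real $\theta$, and hence at any $\theta$. Since $\alpha>0$
is arbitrary, it continues $\langle{\cal W}_1{\cal W}_2\rangle$ to the whole
strip $0<\re\theta<\pi$.

Now put $\theta=\vartheta-i\chi$ and choose $\alpha=(\pi-\vartheta)/2$. The
Schwarz inequality gives
\be
|\langle{\cal W}_1{\cal W}_2\rangle|\le
\|\Psi(\pi-\alpha,\alpha-i\chi)\|\;\|\Psi(\alpha,\pi-\alpha-i\chi)\| .
\label{CS1}
\ee
In each of these norms the two bent loops lie on opposite sides of the axis
$\phi=\pm\pi/2$, so we can reflect a second time. For small real $\eta$, and
with $\phi=\vartheta/2$, Eq. (\ref{gram}) and a rotation by $-\pi/2$ give
\begin{align}
\big(\Psi(\alpha,\pi-\alpha-\eta^*),\Psi(\alpha,\pi-\alpha+\eta)\big)
&=\langle w_1(-\phi,\phi-\pi)\,w_2(\phi+\eta,\pi-\phi+\eta)\rangle\nonumber\\
&=\big(\Phi_1(\pi-\phi,\phi),\Phi_2(\phi+\eta,\pi-\phi+\eta)\big).
\label{second}
\end{align}
The first and the last member are analytic in a vertical strip around
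$\re\eta=0$, so they also agree at $\eta=-i\chi$. There the first member is
$\|\Psi(\alpha,\pi-\alpha-i\chi)\|^2$, while in the last one $\chi$ enters only
through a unitary operator. Moreover
$\|\Phi_i(\phi,\pi-\phi)\|^2=N_i(\vartheta)\langle{\cal W}_i\rangle^2$.
Exchanging the two arguments of $\Phi_i$ conjugates this real number and so
leaves it unchanged. Hence
\be
\|\Psi(\alpha,\pi-\alpha-i\chi)\|^2\le
\sqrt{N_1(\vartheta)N_2(\vartheta)}\;
\langle{\cal W}_1\rangle\langle{\cal W}_2\rangle .
\ee
The other norm in (\ref{CS1}) equals $\|\Psi(\pi-\alpha+i\chi,\alpha)\|$, which
obeys the same bound after exchanging the two dipoles. By (B), the normalized
correlators are therefore locally bounded in the strip, uniformly in $T$, and
they converge on the real segment. By Vitali's theorem $S$ is analytic in the
strip, and
\be
|S(\vartheta-i\chi)|\le e^{\Lambda_0/\sin\vartheta}
\qquad\text{for all real }\chi .
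\label{bound1}
\ee

This bound does not grow with the energy, but it depends on the cutoff and
deteriorates at the edges of the strip. Unitarity removes both defects. A
rotation by $\pi$ conjugates both loops, so $S$ is real on $(0,\pi)$ and
$S(\theta^*)=S(\theta)^*$. Together with (C) and (\ref{cross}), this gives
$|S|\le1$ on both edges, except at the thresholds $\theta=0,\pi$. Define
$u=\max(\log|S|,0)$ in the strip and $u=0$ outside. Then $u$ is continuous and
subharmonic in $\mathbb{C}\setminus\{0,\pi\}$.

We estimate $u$ by a standard argument of Hardy--Littlewood type (cf. Ref.
\cite{Domar}). Take a disk with centre $\theta_0$ and radius
$r=\min(1,|\theta_0|/2,|\pi-\theta_0|/2)$. By (\ref{bound1}), the area integral
$I$ of $\sqrt u$ over this disk is at most
${\rm const}\cdot\Lambda_0^{1/2}r^{3/2}$. Suppose $u(\theta_0)>0$, let
$\theta_1$ maximize $(r-|\theta-\theta_0|)^4u(\theta)$ in the disk, and put
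$d=r-|\theta_1-\theta_0|$. Within a distance $d/2$ of $\theta_1$ we have
$u\le16u(\theta_1)$, that is, $u\le4\sqrt{u(\theta_1)}\sqrt u$. The mean--value
inequality on this smaller disk gives $d^2\sqrt{u(\theta_1)}\le16I/\pi$.
Therefore $r^4u(\theta_0)\le d^4u(\theta_1)\le(16I/\pi)^2$, which means that
\be
\log|S(\theta)|\le{\rm const}\cdot\Lambda_0
\left(1+\frac1{|\theta|}+\frac1{|\pi-\theta|}\right).
\label{bound2}
\ee

Let now $b\ge b_0$. In the half strip $\im\theta<0$ the function
\be
h(\theta)=-\im\theta+\re\big(e^{i\pi/4}\theta\big)^{-3/2}
+\re\big(e^{-i\pi/4}(\pi-\theta)\big)^{-3/2}
\ee
is harmonic and positive. At the two corners and at infinity it grows faster
than the right--hand side of (\ref{bound2}). For $\eta>0$ consider the
subharmonic function $\log|S|-\Lambda\,\re(1/\sin\theta)-\eta h$. It is
non--positive on the real segment by (\ref{D1}). It is non--positive on the
vertical sides, where $|S|\le1$ and $\sin\theta$ is imaginary. Since
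$\re(1/\sin\theta)\ge0$, it tends to $-\infty$ at the corners and at infinity.
We apply the maximum principle, let $\eta\to0$, and use complex conjugation for
the upper half strip. The result is
\be
|S(\theta)|\le\exp\left(\Lambda\,\re\frac1{\sin\theta}\right),
\qquad 0<\re\theta<\pi .
\label{bound3}
\ee
Thus {\it the Euclidean inequality} (\ref{D1}) {\it extends to all complex
angles with the same constant}.

The constant $\Lambda_0$ has dropped out. By Vitali's theorem, analyticity and
(\ref{bound3}) survive the removal of the cutoff, and from now on we work with
the continuum correlator. For $b\ge b_0$ its boundary value $\CM$ exists for
almost all $\chi$ by Fatou's theorem. For $b<b_0$ we shall use only
$|1+\CM|\le1$.

\section{How the total cross section can be derived from the Euclidean
correlator}

\noindent
The variable $x=\cos\theta$ maps the strip onto the plane cut along
$(-\infty,-1]$ and $[1,\infty)$. Instead of $\CE$ itself, we expand
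\be
g(x)\equiv\sin\theta\;\CE(\theta,\zp;1,2)=\sum_{j\ge0}g_j\,x^j ,
\ee
because its discontinuity has a definite sign. Indeed, $\theta=-i\chi$ and
$\theta=\pi-i\chi$ correspond to $x=\pm\cosh\chi+i0$, where
$\sin\theta=\mp i\sinh\chi$. Using (\ref{cross}) we find
\be
\begin{split}
\im g(\cosh\chi+i0)&=-\sinh\chi\;\re\CM(\chi,\zp;1,2),\\
\im g(-\cosh\chi+i0)&=+\sinh\chi\;\re\CM(\chi,\zp;1,\bar2),
\end{split}
\label{disc}
\ee
and unitarity gives $0\le-\re\CM\le2$. We put
\be
P(\chi)\equiv-\re\left[\CM(\chi,\zp;1,2)+\CM(\chi,\zp;1,\bar2)\right]\in[0,4],
\qquad \int d^2\zp\av{P}=\st .
\label{P}
\ee

An ordinary dispersion relation is not available, since an attractive force
between the dipoles produces essential singularities of the type
$e^{{\rm const}/\sin\theta}$ at $x=\pm1$. We suppress them with a kernel which
has zeros of high order there:
\be
c_n\equiv\sum_{j=0}^n(-1)^j\binom nj g_{2j+2}
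=\oint_{|x|=\rho}\frac{dx}{2\pi i}\,\frac{g(x)}{x^3}
\left(1-\frac1{x^2}\right)^n ,\qquad 0<\rho<1 .
\label{cn}
\ee
Each $c_n$ is a finite combination of derivatives of the Euclidean correlator at
$\theta=\pi/2$. Finite differences of this kind are familiar from the Hausdorff
moment problem and have been applied to forward amplitudes in Ref.
\cite{moments}.

Let $b\ge b_0$. We deform the contour onto the cuts, going around $x=\pm1$ along
circles of radius $r\le\frac14$. By (\ref{bound3}), $g={\cal O}(|x|)$ at
infinity, so the large circle does not contribute. On the small circles
$r\le|\sin\theta|^2\le1$, whence $|g|\le2e^{\Lambda/\sqrt r}$. There we also
have $|x|^{-3}\le3$ and $|1-x^{-2}|\le r(2+r)/(1-r)^2\le4r$. With (\ref{disc})
we obtain the sum rule
\begin{gather}
c_n=\frac1\pi\int_{\cosh\chi>1+r}d\chi\;p_n(\chi)P(\chi)+E_n ,
\label{sumrule}\\
p_n(\chi)\equiv\frac{\tanh^{2n+2}\chi}{\cosh\chi},\qquad
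|E_n|\le3\,e^{\Lambda/\sqrt r}(4r)^n ,
\label{En}
\end{gather}
where the integral runs over positive $\chi$.

We next estimate $c_n$ from the mass gap. The kernel in (\ref{cn}) contains only
powers $x^{-j}$ with $j\ge3$, so $g$ may be replaced by
$\tilde g=g-a_0-a_1x$. In the disk $|x|\le x_0$ we have
$\frac34\le|\sin\theta|^2\le\frac54$, and (\ref{bound3}) gives
$|g|\le e^{2\Lambda}$. Evaluating (\ref{D2}) at $x=\pm x_0$ then gives
$|a_0|+|a_1|x_0\le2e^{2\Lambda}$. Hence $|\tilde g|\le3e^{2\Lambda}$ in the
disk, while $|\tilde g|\le3e^{2\Lambda-\mu b}$ on its real diameter. In each
half disk, the harmonic measure of the semicircle at a point with $|x|=\rho<x_0$
is at most $\gamma=\frac4\pi\arctan(\rho/x_0)$. The two--constants theorem thus
gives $|\tilde g|\le3e^{2\Lambda-(1-\gamma)\mu b}$ on $|x|=\rho$, and
\be
|c_n|\le3\,D^{n+1}e^{2\Lambda-(1-\gamma)\mu b},\qquad D\equiv1+\rho^{-2}.
\label{cnbound}
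\ee

For $\chi\ge1$ we have $\cosh\chi>\frac54$ and $p_n(\chi)\ge e^{-n-1}e^{-\chi}$.
Since $P\ge0$, Eqs. (\ref{sumrule})--(\ref{cnbound}) imply, for every $n$,
\be
\int_1^\infty d\chi\,e^{-\chi}P\le
3\pi\left[(eD)^{n+1}e^{2\Lambda-(1-\gamma)\mu b}
+e\,(4er)^n e^{\Lambda/\sqrt r}\right].
\ee
We now let $n$ grow slowly with $b$. Given $\delta\in(0,1)$, choose in turn
$\rho$, $\kappa$ and $r$ so that
\be
\gamma=\frac\delta2,\qquad \kappa\log(eD)=\frac\delta2,\qquad
(4er)^\kappa=e^{-1},
\ee
and take $n=\lceil\kappa\mu b\rceil$. Then $r<\frac14$,
$(eD)^{n+1}\le(eD)^2e^{\delta\mu b/2}$ and $(4er)^n\le e^{-\mu b}$. We conclude
that
\be
\int_1^\infty d\chi\,e^{-\chi}P(\chi)\le e^{A\Lambda-\mu'b},
\qquad\mu'\equiv(1-\delta)\mu,\quad b\ge b_0,
\label{tail}
\ee
where $A\ge1$ depends only on $\delta$ and $x_0$. The decay rate in an
arbitrarily small interval of Euclidean angles around $\pi/2$ therefore controls
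the absorptive part at all high energies.

We can now integrate the sum rule over the impact parameter. In the rest of this
section we take $\Lambda$ and $b_0$ to be the same for all the dipoles in the
average, as is appropriate for wave functions of bounded support. Let
$\Delta_n=c_n-\frac1\pi\int_1^\infty p_nP\,d\chi$. From (\ref{sumrule}) with
$r=\frac18$, together with $P\le4$ and $\tanh^21<0.6$, we get
$|\Delta_n|\le{\rm const}\cdot(0.6)^n$. From (\ref{cnbound}) and (\ref{tail})
with $\delta=\frac12$, together with $p_n\le2e^{-\chi}$, we get
$|\Delta_n|\le{\rm const}\cdot D^ne^{-\mu b/2}$. Using the first estimate for
$\mu b\le2n\log(2D)$ and the second one for larger $b$, we find
\be
\int_{b\ge b_0}d^2\zp\,|\Delta_n|={\cal O}\big(n^2(0.6)^n\big).
\label{Delta}
\ee
Define the purely Euclidean sequence
\be
\sigma_n^E\equiv\frac\pi{I_n}\int_{b\ge b_0}d^2\zp\av{c_n},\qquad
I_n\equiv\int_0^\infty p_n\,d\chi
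=\frac{\Gamma(\frac32)\Gamma(n+\frac32)}{\Gamma(n+2)}
\sim\frac{\Gamma(\frac32)}{\sqrt n}.
\label{sigman}
\ee
Eqs. (\ref{P}) and (\ref{Delta}) give our first main result:
\be
\boxed{\;\sigma_n^E=\frac1{I_n}\int_1^\infty d\chi\;p_n(\chi)
\left[\st(\chi)-\sigma_<(\chi)\right]+{\cal O}\big((2/3)^n\big).\;}
\label{inversion}
\ee
Here $\sigma_<$ is the contribution of $b<b_0$ to $\st$. It lies between $0$ and
$4\pi b_0^2$, and it is absent if (D) holds with $b_0=0$. The weight $p_n/I_n$
is a probability density with its maximum at $\sinh^2\chi=2n+2$ and a width of
order one in $\chi$. So, apart from the bounded term, $\sigma_n^E$ {\it is the
total cross section averaged around} $s\simeq2m^2\sqrt{2n}$.

Because $\st\ge0$, this relation can be inverted asymptotically. Put
$y=-2\log\tanh\chi\sim4e^{-2\chi}$ and
\be
V(y)\equiv\int_{\max(1,\chi(y))}^\infty d\chi'\,p_0(\chi')\,\st(\chi').
\ee
This function is non--decreasing, and it is finite by (\ref{tail}). We have
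$\int_1^\infty p_n\st\,d\chi=\int_0^\infty e^{-ny}dV(y)$. Since
$p_0\sim2e^{-\chi}$, we also have $V(y)\sim\sqrt y\;\bst(\chi)$ as $y\to0$.
Karamata's theorem \cite{Feller} states that, for $a>0$ and a slowly varying
function $L$, such a Laplace transform is asymptotic to $\Gamma(1+a)n^{-a}L(n)$
as $n\to\infty$ if and only if $V(y)\sim y^aL(1/y)$ as $y\to0$. Integer values
of $n$ suffice, because the transform is monotonic. With $a=(1-\epsilon)/2$ and
$B>0$ we obtain
\be
\boxed{\;\bst\sim B\left(\frac s{m^2}\right)^{\epsilon}\log^k\frac s{m^2}
\quad\Longleftrightarrow\quad
\sigma_n^E\sim B\,\frac{\Gamma(\frac{3-\epsilon}2)}{\Gamma(\frac32)}\,
(4n)^{\epsilon/2}\left(\tfrac12\log n\right)^k .\;}
\label{iff}
\ee
This holds for $0<\epsilon<1$, and for $\epsilon=0$ with $k>0$, since $\sigma_<$
is then negligible. If $b_0=0$ it holds for all $\epsilon<1$ and all real $k$.

The equivalence (\ref{iff}) takes the place of the Sommerfeld--Watson argument
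of Ref. \cite{M07}. It is necessary as well as sufficient, it fixes the
coefficient, and it covers logarithmic laws, which simple poles cannot produce.
In particular, $\bst\sim B\log^2s$ holds exactly when
$4\sigma_n^E/\log^2n\to B$.

\section{How fast the total cross section can rise}

\noindent
We return to the general case $\av{\Lambda^2}<\infty$ and ask which of the laws
(\ref{iff}) can occur. As in the classical bounds on averaged cross sections
\cite{averaged,CGG}, we use unitarity at small $b$ and a dispersive estimate at
large $b$. For $\chi\ge1$, Eq. (\ref{tail}) gives
\be
\int_\chi^\infty d\chi'\,e^{\chi-\chi'}\left[-\re\CM(\chi')\right]\le
\min\left(2,\;e^{\mu'(b_*-b)}\right),\qquad
b_*\equiv\frac{\chi+A\Lambda}{\mu'} .
\label{profile}
\ee
This is true also for $b<b_0$, where the minimum equals $2$. Let
$b_1=\chi/\mu'$. Integrating (\ref{profile}), we see that the region $b>b_1$
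contributes to $\bst$ at most
\be
4\pi\av{b_*^2-b_1^2+\frac{b_*}{\mu'}+\frac1{\mu'^2}}={\cal O}(\chi).
\label{outer}
\ee
The same bound holds for $\bar\sigma_{\rm inel}$, because
$1-|1+{\cal C}|^2\le-2\,\re{\cal C}$ for any complex number ${\cal C}$. The disk
$b<b_1$ contributes at most $4\pi b_1^2$ to $\bst$ and at most $\pi b_1^2$ to
$\bar\sigma_{\rm inel}$. Since $\delta$ is arbitrary, we arrive at
\be
\boxed{\;\limsup_{s\to\infty}\frac{\bst}{\log^2(s/m^2)}\le\frac{4\pi}{\mu^2},
\qquad
\limsup_{s\to\infty}\frac{\bar\sigma_{\rm inel}}{\log^2(s/m^2)}\le
\frac{\pi}{\mu^2}.\;}
\label{froissart}
\ee
The factor of four between the two is the one found by Martin in $S$--matrix
theory \cite{Martin09}. If asymptotically the elastic cross section does not
exceed the inelastic one, as for a black or grey disk, the second bound lowers
the constant in the first to $2\pi/\mu^2$.

None of these three constants can be improved using only analyticity, crossing,
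(\ref{bound3}) and (D). To see this, put $\tau=e^{-\mu b}$ and consider
\be
S_{\rm I}=\frac{1-\tau\sin\theta}{1+\tau\sin\theta},\qquad
S_{\rm II}=\frac1{1+\tau\sin\theta}.
\ee
Both are crossing symmetric, and they are analytic and bounded by $1$ in the
strip, where $\re\sin\theta>0$. They satisfy (D) with $\Lambda=1$ and
$a_0=a_1=b_0=0$. Let $Q=\tau^2\sinh^2\chi/(1+\tau^2\sinh^2\chi)$, for which
$\int d^2\zp\,Q\sim\pi\chi^2/\mu^2$. For $S_{\rm I}$ the integrand of $\st$ is
$4Q$. For $S_{\rm II}$ it is $2Q$, and that of $\sigma_{\rm inel}$ is $Q$.

Two consequences bear directly on the earlier work.

{\bf i)} Unitarity gives $|\CM|^2\le-2\,\re\CM$. By the Schwarz inequality and
(\ref{profile}), the energy average of $|\CM|$ is then at most
$\min(2,\sqrt2\,e^{\mu'(b_*-b)/2})$. The energy average of $|{\cal M}(s,t)|/s$
is therefore ${\cal O}(\chi^2)$, uniformly in $t\le0$. It follows that
\be
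\int_1^\infty d\chi\,e^{-l\chi}\,\frac{{\cal M}(s,t)}{s}
\ee
is analytic for $\re l>0$ and is ${\cal O}\big((\re l)^{-3}\big)$ as
$\re l\to0^+$. This transform would have a pole at $l=\alpha_P(t)-1$ if a
trajectory $\alpha_P(t)$ dominated the amplitude. So the pomeron pole of Ref.
\cite{M07}, with $\alpha_P(0)>1$, is excluded within the Wilson--loop approach
itself, without appeal to the FLM theorem. Any Euclidean model which yields an
asymptotic law $s^\epsilon$ with $\epsilon>0$ must violate one of (A)--(D).

{\bf ii)} In the pure $SU(3)$ gauge theory the lattice gives
$m_{0^{++}}\simeq1.73$~GeV and $m_{2^{++}}\simeq2.40$~GeV \cite{MP}. The tensor
glueball lies below the two--particle threshold, so $m_2=m_{2^{++}}$. Letting
$\mu\to m_2$, and using these central values, we find for the coefficient $B$ of
$\log^2s$
\be
B\le\frac{4\pi}{m_{2^{++}}^2}\simeq0.85~{\rm mb}\quad\text{in general},\qquad
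B\le\frac{2\pi}{m_{2^{++}}^2}\simeq0.42~{\rm mb}\quad\text{for a black disk}.
\label{numbers}
\ee
The maximum in (\ref{GM}), by contrast, includes the $3^{+-}$ glueball at about
$3.55$~GeV \cite{MP}, which lies below all $C$--odd two--glueball thresholds.
That state alone makes $4\pi v^2$ at least $1.55$~mb. For a black disk, Ref.
\cite{GM14} obtained $B\ge0.42$~mb in this theory, and (\ref{numbers}) excludes
all of this range except its lower end.

More generally, (\ref{outer}) shows that no region beyond $b=\chi/\mu'$ can
contribute a term of order $\chi^2$. A particle with $(J_a-1)/m_a>1/\mu$
therefore cannot set the interaction radius. Whenever term--by--term
continuation says that it does, that continuation is incompatible with (A)--(D).
The role of the lightest spin--two glueball was anticipated, in an eikonalized
holographic model, by Brower, Strassler and Tan \cite{BST}, and a gluonic
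Froissart bound based on the mass gap was discussed by Meyer \cite{Meyer}. Our
derivation needs neither a holographic model nor eikonal exponentiation.

\section{Conclusions and outlook}

\noindent
Under hypotheses (A)--(D), the loop--loop correlator obeys the bound
(\ref{bound3}) at all complex angles. The energy--averaged total cross section
then rises according to one of the laws (\ref{iff}) if and only if the Euclidean
sequence $\sigma_n^E$ follows the corresponding law. The rise is at most
$(4\pi/\mu^2)\log^2s$, and exchanges of higher spin cannot enlarge this
coefficient. This brings under control the step from the Euclidean correlator to
high energies, which Refs. \cite{M07,GM14} had to base on assumptions about the
continuation itself.

Hypotheses (A)--(D) have not been proved here, and a proof would require a
construction of the gauge theory with its mass gap. Apart from duality and
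unitarity, however, they concern only Euclidean loops at real angles. With light
quarks one has $m_2=2m_\pi$, and (\ref{froissart}) gives the FLM coefficient
$\pi/m_\pi^2$ for the Wilson--loop amplitude. We do not improve that number, and
we neither confirm nor exclude the value $B\simeq0.22$~mb proposed for full QCD
in Ref. \cite{GM14}.

It also remains open whether the $\log^2s$ law is attained, and whether its
coefficient is the same for all hadrons. By (\ref{iff}), both are now questions
about the limit of $4\sigma_n^E/\log^2n$. Large values of $n$ require high
derivatives and will be hard to reach numerically. The rate $\mu$, on the other
hand, needs only the large--$b$ decay at angles near $\pi/2$, and it could be
studied by extending the lattice calculations of Ref. \cite{lattice}.

\end{document}
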